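# The ground state energy of heavy Brown–Ravenhall atoms to order $Z^{5/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the third term in the large-$Z$ expansion of the ground state energy of the Brown–Ravenhall atom. It has order $Z^{5/3}$ and is the sum of the Dirac–Schwinger term and an explicit relativistic term proportional to $(Z/c)^2$. The expansion is uniform in $Z/c$ up to and including the critical value. It follows from a comparison with the Schrödinger atom, which we also prove for positive ions.

## 1. Introduction

Let $E^B(N,Z,c)$ be the infimum of the quadratic form of
$$\sum_{i=1}^N\Big(c\,\boldsymbol\alpha\cdot p+c^2\beta-c^2-\frac Z{|x|}\Big)_i+\sum_{i<j}\frac1{|x_i-x_j|}$$
over normalized $H^1$ functions in the $N$-fold antisymmetric power of the positive spectral subspace of the free Dirac operator. It is finite if and only if [8]
$$\kappa:=Z/c\le\kappa^B:=2/(\pi/2+2/\pi).$$
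Let $E^S(N,Z)$ be the nonrelativistic ground state energy, with kinetic energy $p^2/2$ and two spin states.

For $z\in(0,1]$, let $\rho^{TF}$, $e^{TF}$ and $-\mu^{TF}\le0$ be the Thomas–Fermi density, energy and chemical potential for nuclear charge $1$ and electron number $z$ [17]. Put
$$\phi=|x|^{-1}-\rho^{TF}*|x|^{-1},\qquad \varphi=(\phi-\mu^{TF})_+=\tfrac12(3\pi^2\rho^{TF})^{2/3}.$$

### Previous results

Cassanas and Siedentop [4] proved $E^B(Z,Z,c)=e^{TF}Z^{7/3}+o(Z^{7/3})$ for fixed $\kappa<\kappa^B$. The best result we know of for this model is the Scott correction of Frank, Siedentop and Warzel [12]. It states that, uniformly in $\kappa\le\kappa^B$,
$$E^B(Z,Z,c)=e^{TF}Z^{7/3}+\big(\tfrac12-s(\kappa)\big)Z^2+O(Z^{47/24}).\tag{1}$$
Here $s(\kappa)$ is the sum of the differences between the Schrödinger and Brown–Ravenhall hydrogenic eigenvalues; see (5). Expansions to order $Z^2$ are also known for other models based on the Dirac operator [11, 14, 20].

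For the Schrödinger atom, Fefferman and Seco [10] (see also Ivrii [15]) proved
$$E^S(Z,Z)=e^{TF}Z^{7/3}+\tfrac12Z^2-c_{DS}Z^{5/3}+o(Z^{5/3}),\qquad c_{DS}=\frac{11}{9\pi^3}\int_{\mathbb R^3}\varphi^2.\tag{2}$$
Ivrii [16] obtained the $Z^{5/3}$ term for the Chandrasekhar model when $\kappa$ stays below its critical value $2/\pi$. That model has no spectral projection and no spin–orbit coupling.

### New results

Define
$$c_{\rm rel}(z)=\frac{\sqrt2}{7\pi^2}\int_{\mathbb R^3}\big(|x|^{-7/2}-\varphi(x)^{7/2}\big)\,dx .$$
This is positive and finite, because $|x|^{-1}-\varphi$ is positive and bounded.

**Theorem.** Let $Z\to\infty$ with $N\le Z$ and $N/Z\to z\in(0,1]$. Then, uniformly in $\kappa=Z/c\in(0,\kappa^B]$,
$$E^B(N,Z,c)=E^S(N,Z)-s(\kappa)Z^2+c_{\rm rel}(z)\,\kappa^2Z^{5/3}+o(Z^{5/3}).$$

The proof uses neither (1) nor (2). Combining the Theorem with (2) gives the following.

**Corollary.** Uniformly in $\kappa\in(0,\kappa^B]$,
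$$\boxed{E^B(Z,Z,c)=e^{TF}Z^{7/3}+\big(\tfrac12-s(\kappa)\big)Z^2+\big(c_{\rm rel}(1)\,\kappa^2-c_{DS}\big)Z^{5/3}+o(Z^{5/3}).}$$

For $z=1$, write $\varphi=\mathsf F(|x|/b)/|x|$ with $b=\frac12(3\pi/4)^{2/3}$, so that $\mathsf F''=x^{-1/2}\mathsf F^{3/2}$. Two integrations by parts give
$$c_{\rm rel}(1)=3(3\pi/4)^{-4/3}\Big(\mathsf F'(0)^2+\int_0^\infty \mathsf F'^3\Big).$$
This is the coefficient predicted in the physics literature by formal perturbation theory in $\kappa^2$; see [21, 5] and [7, §9]. Numerically $c_{\rm rel}(1)=2.0750\ldots$ and $c_{DS}=0.2699\ldots$ [7]. So the remainder in (1) has exact order $Z^{5/3}$, except at the single value $\kappa\approx0.36$.

### Method

As in [12], we subtract the nonrelativistic problem and work in angular momentum channels. Sections 2–5 show, to the required accuracy, that screening does not change the relativistic eigenvalue shifts for angular momenta $\ell\ll Z^{1/3}$. The main tool is a hypervirial identity with a multiplier taken from the Kepler problem. Section 6 applies this to the nonrelativistic reduced Hartree–Fock potential. With that choice, only leading order semiclassics is needed. Section 7 shows that the exchange energies of the two models agree.

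We freely use the Hardy, Lieb–Thirring and Cwikel–Lieb–Rozenblum inequalities [19], and Weyl's law.

## 2. Notation and first bounds

Put $h=Z^{-1/3}$. We measure lengths in units of $1/Z$ and energies in units of $Z^2$. The nuclear charge becomes $1$, the repulsion has coupling $h^3$, and the admissible error is $o(h)$.

From now on $c,C$ denote positive constants independent of $h$, $\kappa$ and the quantum numbers. Limits are taken along an arbitrary sequence $(N,Z,\kappa)$ as in the Theorem, which gives the uniformity in $\kappa$. We write $r=|x|$ and $\langle A\rangle=\langle u,Au\rangle$.

On $L^2(\mathbb R^3;\mathbb C^2)$ let $\mathsf E=(1+\kappa^2p^2)^{1/2}$ and
$$T=\frac{p^2}{1+\mathsf E},\qquad \Phi_0=\Big(\frac{\mathsf E+1}{2\mathsf E}\Big)^{1/2},\qquad \Phi_1=\frac{\kappa\,\sigma\cdot p}{(2\mathsf E(\mathsf E+1))^{1/2}}.$$
The map $\Phi u=(\Phi_0u,\Phi_1u)$ is unitary onto the positive spectral subspace [8]. The one-body operators, defined as Friedrichs extensions from $H^1$, are
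$$B[V]=T-\mathcal U(V),\qquad \mathcal U(V)=\Phi^*V\Phi,\qquad S[V]=\tfrac12p^2-V.$$
Put $\omega=\min(|p|,1)$, $t=\min(p^2,|p|^{1/2})$ and $\alpha=1-\Phi_0$. The following bounds are elementary:
$$\begin{gathered}\tfrac12p^2=T+\tfrac{\kappa^2}2T^2,\qquad T\ge c\,\omega|p|,\qquad 0\le\tfrac14p^4-T^2\le C\omega^2p^4,\\ |\Phi_1|\le C\omega,\quad 0\le\alpha\le C\omega^2,\quad |\alpha-\tfrac{\kappa^2}8p^2|\le C\omega^2p^2,\quad|\Phi_1-\tfrac\kappa2\sigma\cdot p|\le C\omega p^2.\end{gathered}\tag{3}$$

A *channel* is a joint eigenspace of $\mathbf L^2$, $\sigma\cdot\mathbf L$ and $J_3$. The first two have eigenvalues $\Lambda^2=\ell(\ell+1)$ and $k\in\{\ell,-\ell-1\}$. There are $4\ell+2$ channels for each $\ell$. For $u$ in a channel, $\Phi_0u$ and $\Phi_1u$ have orbital angular momenta $\ell$ and $\ell\pm1$.

In a channel, $\lambda_n(H)$ for $n=\ell+1,\ell+2,\dots$ denotes the successive min–max values of $H$, replaced by $0$ when positive. Thus $\lambda_n(S[1/r])=-1/(2n^2)$.

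In Sections 2–5 we take $V=1/r-W$, where $W$ is the Coulomb potential of a nonnegative radial density of mass at most $1$. We assume that, for a fixed $C_0$,
$$W(0)\le C_0h^2,\qquad W(0)-W(r)\le C_0h^{12/5}r^{1/5}.\tag{4}$$
The case $W=0$ is allowed. Newton's theorem gives
$$0\le-rW'\le W\le\min(C_0h^2,1/r),\qquad 0\le V\le1/r,\qquad0\le-V'\le r^{-2}.$$

Write $B=B[V]$ and $S=S[V]$, and let $u_n$ be the normalized eigenfunctions of $S$. Define
$$d_n(V)=\lambda_n(B)-\lambda_n(S),\qquad \tilde d_n=\langle u_n,(B-S)u_n\rangle,\qquad s(\kappa)=-\sum_{\rm channels}\sum_nd_n(1/r),\tag{5}$$
with $\tilde d_n=0$ if $\lambda_n(S)=0$.

**Lemma 1.** For $|\theta|\le\frac12$,
$$|\lambda_n(S+\tfrac\theta2p^2)-\lambda_n(S)|\le C|\theta|(n^{-2}+h^2).$$
Moreover $d_n(V)\le Cn^{-2}(n^{-2}+h^2)$, and both $\lambda_n(B)$ and $\lambda_n(S)$ are at most $-\frac1{3n^2}+C_0h^2$.

*Proof.* With $a=1+\theta$, the operator $S+\frac\theta2p^2$ is unitarily equivalent to $a^{-1}S[1/r-aW(ar)]$. Since $|\partial_a(aW(ar))|\le C_0h^2$, the first claim follows.

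The other claims follow once we show $\lambda_n(B)\le E:=\lambda_n(S+\frac\theta2p^2)$ for $\theta=1/(2n^2)$. We may assume $-\theta\le E<0$. Let $f$ be in the span of the eigenfunctions of $S+\frac\theta2p^2$ with labels at most $n$, and put $u=\Phi_0^{-1}f$, $g=\Phi_1u$. Maximizing over the lower component, as in [6], gives
$$\begin{aligned}\langle B-E\rangle&=\tfrac2\kappa\operatorname{Re}\langle g,\sigma\cdot pf\rangle-\langle f,(V+E)f\rangle-\langle g,(2\kappa^{-2}+V+E)g\rangle\\&\le\frac{\|pf\|^2}{2+\kappa^2E}-\langle f,(V+E)f\rangle\le\langle f,(S+\tfrac\theta2p^2-E)f\rangle\le0.\qquad\square\end{aligned}$$

## 3. Lower bounds up to the critical coupling

**Lemma 2.**

(a) In every channel, $\lambda_n(B[1/r]-ct)\ge-Cn^{-2}$. The same holds for $S[1/r]$.

(b) For each $\ell$ and each small $\theta>0$ there is an integer $m$ such that, for small $h$ and $n>\ell+m$,
$$\lambda_n(B)\ge\lambda_{n-m}(S)-C\theta\big((n-m)^{-2}+h^2\big).$$

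*Proof.* For $S[1/r]$, (a) follows from $t\le p^2$.

*High momenta.* At orbital angular momentum $\ell$, the operator $1/r$ acts on $L^2(\mathbb R_+,dp)$ with kernel $K_\ell(p,q)=\pi^{-1}Q_\ell(\frac12(\frac pq+\frac qp))$, where $Q_\ell$ is the Legendre function of the second kind. We recall from [8] that
$$\pi^{-1}\log\frac{p+q}{|p-q|}=K_0\ge K_1\ge\dots\ge0.$$
For $0\le\beta<1$,
$$\int_0^\infty K_\ell(p,q)q^{-1-\beta}dq=v_\ell(\beta)p^{-\beta},\qquad v_\ell(\beta)=\frac1\pi\int_{\mathbb R}Q_\ell(\cosh y)\cosh(\beta y)\,dy.$$
Here $v_0(0)=\pi/2$, $v_1(0)=2/\pi$, and $v_\ell(\frac12)>v_\ell(0)$.

Apply Schur's test on $(4,\infty)$ with the weight $w(q)=q^{-1}-q^{-3/2}$; a two-term weight is used similarly in [23]. For $p>4$ and $\ell=0,1$,
$$\frac1{w(p)}\int_4^\infty K_\ell w\,dq\le\frac{v_\ell(0)-v_\ell(\frac12)p^{-1/2}+C/p}{w(p)}\le v_\ell(0)p-cp^{1/2}+C.$$
At most one component of $\Phi u$ has orbital angular momentum zero, and $\Phi_i^2=\frac12(1\pm1/\mathsf E)$. Hence, on functions with momenta greater than $4$,
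$$\mathcal U(1/r)\le\min\Big(\frac1{\kappa^B}+\frac C{\mathsf E},\ \frac\pi2\Big)|p|-c|p|^{1/2}+C.$$
If $\kappa\ge\frac12$, then $T\ge|p|/\kappa-4$ and $|p|/\mathsf E\le2$. If $\kappa\le\frac12$, then $T\ge2|p|-4$. So there is an absolute constant $P$ such that $B[1/r]\ge ct$ on functions with momenta greater than $P$.

*Low momenta.* On functions with momenta less than $\theta\le1$, (3) and Hardy's inequality give
$$T\ge\tfrac12(1-\theta^2)p^2,\qquad \mathcal U(V)\le V+C\theta p^2.\tag{6}$$

*Fixed $\ell$.* Let $\chi_1,\chi_2,\chi_3$ be the projections onto $|p|<\theta$, $\theta\le|p|\le P$ and $|p|>P$. Put $U=\mathcal U(1/r)$ and $U'=U-\chi_1U\chi_1-\chi_3U\chi_3$.

The kernel of $U'$ is bounded by $K_0$. It vanishes unless $\max(p,q)\ge\theta$ and $\min(p,q)\le P$. Since $K_0\le Cp/q$ for $p\le q/2$, the operator $\omega^{-1}U'\omega^{-1}$ has Hilbert–Schmidt norm at most $C_\theta$. Therefore $U'\le\theta\omega^2+\mathcal F$, where the rank and norm of $\mathcal F\ge0$ are bounded in terms of $\theta$. Also
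$$\mathcal U(W)\ge\chi_1(\mathcal U(W)-\theta h^2)\chi_1-C\theta^{-1}h^2(1-\chi_1).$$
For small $\theta$, and then small $h$, we conclude that
$$B\ge\chi_1(S-C\theta p^2-\theta h^2)\chi_1+ct(1-\chi_1)-\mathcal F.$$
The term $\theta h^2$ is absent if $W=0$. Compression by $\chi_1$ does not lower $\lambda_n$. Together with Lemma 1, this proves (b), and it proves (a) for each fixed $\ell$.

*Part (a) for large $\ell$.* Fix a small $\theta$ and use $U\le2\chi_1U\chi_1+2(1-\chi_1)U(1-\chi_1)$. Hardy's inequality in the channel and operator monotonicity of the square root give $U\le C|p|/\ell$. Thus $2U\le T/2$ on the range of $1-\chi_1$ for large $\ell$. On the range of $\chi_1$ use (6). This gives $B[1/r]-ct\ge\chi_1(p^2/4-2/r)\chi_1$. ∎

## 4. The fine structure in a screened potential

In this section $\ell\ge\ell_0$, and we put $n_0=\lfloor c_0/h\rfloor$. The constant $\ell_0$ is large and $c_0$ is small. Up to the end of Proposition 6, the constants $C$ do not depend on them; afterwards they are fixed. By Lemma 1 we may assume
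$$\lambda_n(B),\ \lambda_n(S)\le-1/(4n^2)\qquad(n\le n_0).\tag{7}$$

Let $v$ have orbital angular momentum $\ell$ or $\ell\pm1$. Hardy's inequality in angular momentum sectors, applied to $v$, $\nabla v$ and $v/r$, gives
$$\|v/r\|\le C\ell^{-1}\|pv\|,\qquad\|r^{-1}\nabla v\|+\ell\|v/r^2\|+\|pVv\|\le C\ell^{-1}\|p^2v\|.\tag{8}$$
Put $\mathcal R(u)=\ell^{-2}\|p^2u\|^2+\|\omega p^2u\|^2$.

**Lemma 3.** For $u\in H^2$ in the channel,
$$\langle B-S\rangle=-\frac{\kappa^2}8\|p^2u\|^2+\frac{\kappa^2k}4\langle r^{-3}\rangle+O\big(\mathcal R(u)+h^2\ell^{-1}\|pu\|^2\big),\tag{9}$$
$$|\langle B-S\rangle|\le C\big(\|p^2u\|^2+\|u/r\|^2\big).\tag{10}$$

*Proof.* We have
$$\langle\mathcal U(V)-V\rangle=-2\operatorname{Re}\langle\alpha u,Vu\rangle+\langle\alpha u,V\alpha u\rangle+\langle\Phi_1u,V\Phi_1u\rangle.$$
Replace $\alpha$ by $\kappa^2p^2/8$ in the first term, drop the second, and replace $\Phi_1$ by $\kappa\sigma\cdot p/2$ in the third. By (3) and (8), each step costs at most $C\ell^{-1}\|p^2u\|\|\omega p^2u\|\le C\mathcal R(u)$. In the first step one factor $|p|$ is moved onto $Vu$.

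Now use $(\sigma\cdot p)V(\sigma\cdot p)=p\cdot Vp+r^{-1}V'\,\sigma\cdot\mathbf L$ and (3). This gives
$$\langle B-S\rangle=-\frac{\kappa^2}8\|p^2u\|^2+\frac{\kappa^2}4\Big(\operatorname{Re}\langle\partial_ru,V'u\rangle-k\langle V'/r\rangle\Big)+O(\mathcal R(u)).$$
With (8), this proves (10). For (9), write $V'=-r^{-2}-W'$. We have $\operatorname{Re}\langle\partial_ru,r^{-2}u\rangle=0$ because $u(0)=0$. The terms with $W'$ are $O(h^2\ell^{-1}\|pu\|^2)$ because $|W'|\le Ch^2/r$. ∎

For $\ell<n\le n_0$ put
$$e=-\frac1{2n^2},\qquad\eta=h^2+\frac1{n^3\ell},\qquad\Delta=\frac1{n^3\ell^3}+\frac{h^2}{n\ell}.$$
Note that $\eta n^2\le c_0^2+\ell^{-2}$ and $\eta/(n\ell)\le\Delta\le2/(n^3\ell)$.

Call a real function $q\in C^1(0,\infty)$ *admissible* if $|q|+r|q'|\le10(r^{-2}+n^{-4})$. Adding a bounded multiple of $r^{-2}$ to the hydrogen operator replaces $n$ by $n+O(1/\ell)$ in its eigenvalues. So for admissible $q$,
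$$|\lambda_n(S-q)-e|\le C\eta,\qquad\lambda_n(S-q)\le-1/(4n^2).\tag{11}$$
In particular this is an eigenvalue below the essential spectrum.

**Lemma 4.** Consider either of the following cases.

- $H$ is $B$ or $S$, and $\mathcal M$ is spanned by finitely many eigenfunctions in the channel with negative eigenvalues.
- $H=S-q$ with $q$ admissible, and $\mathcal M$ is spanned by the eigenfunctions with labels at most $n$.

Then $\mathcal M\subset H^2$. For $u\in\mathcal M$ and $Y=\|Hu\|^2+\|u/r\|^2$,
$$\|pu\|\le C\ell^{-1}\|u\|,\qquad\|p^2u\|^2\le CY\le C\ell^{-4}\|u\|^2,\qquad\mathcal R(u)\le C\ell^{-2}Y,$$
$$\tfrac14\|p^2u\|^2=\|(H+V)u\|^2+O(\ell^{-2}Y).$$

*Proof.* In all cases $H\ge-C\ell^{-2}$. Hence $\|Hu\|\le C\ell^{-2}\|u\|$, and $Hu\in\mathcal M$.

Let $H=B$. By (8),
$$\|\mathcal U(V)u\|\le C\ell^{-1}\|pu\|,\qquad \|p\,\mathcal U(V)u\|\le C\ell^{-1}\|p^2u\|.$$
Since $T+1\ge|p|$, the Neumann series shows that $(B+1)^{-1}$ maps $L^2$ to $H^1$ and $H^1$ to $H^2$. So $\mathcal M\subset H^2$.

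From $Tu=Bu+\mathcal U(V)u$ we get $\|Tu\|\le C\ell^{-2}\|u\|+C\ell^{-1}\|pu\|$. Inserting this into $\|pu\|^2=2\langle T\rangle+\kappa^2\|Tu\|^2$ proves the first bound. Applying that bound to $Bu$ gives
$$\|\omega p^2u\|\le C\|pTu\|\le C\ell^{-1}(\|Bu\|+\|p^2u\|).$$
Next, $Tu=(B+V)u+\mathcal Gu$ with $\mathcal G=-\alpha V-\Phi_0V\alpha+\Phi_1V\Phi_1$. By (3) and (8),
$$\|\mathcal Gu\|\le C\ell^{-1}\|p^2u\|,\qquad|\langle Tu,\mathcal Gu\rangle|\le C\ell^{-1}\|p^2u\|\|\omega p^2u\|.$$
As $p^2\le C(T+\omega p^2)$, we obtain $\|p^2u\|\le C\sqrt Y+C\ell^{-1}\|p^2u\|$. The second and third bounds follow. The last claim follows by expanding $\|Tu-\mathcal Gu\|^2$ and using (3).

Let $H=S-q$, possibly with $q=0$. Its domain is $H^2$ by (8). The first bound follows from $\frac12\|pu\|^2\le\langle V+q\rangle$ and (8). Furthermore
$$\tfrac12p^2u=(H+V)u+qu,\qquad\|qu\|\le C\ell^{-2}(\|p^2u\|+\|Hu\|),$$
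where we used $\|u\|\le4n^2\|Hu\|$ if $q\ne0$. Finally,
$$\|\omega p^2u\|\le2\|p(H+V)u\|+2\|qu\|\le C\ell^{-1}(\|Hu\|+\|p^2u\|).$$
These give the remaining claims. ∎

Apply (10) and Lemma 4 to the span of the eigenfunctions of $B$ with labels at most $n$. On this span, $\langle S-C_*r^{-2}\rangle\le\langle B+CB^2\rangle$ for some constant $C_*$. The function $x+Cx^2$ is increasing on the negative spectrum of $B$. By Lemma 2(a), for all $n>\ell$,
$$\lambda_n(B)\ge\lambda_n(S-C_*r^{-2})-Cn^{-4}.\tag{12}$$

### The Kepler multiplier

Let $u$ be a normalized eigenfunction of $S-q$ with eigenvalue $E$, where $|q|+r|q'|\le C(1+r^{-2})$. Let $f$ be its real reduced radial function, and put $M_s=\langle r^{-s}\rangle$. For any $\nu>\Lambda$ we have $f''=-Gf$, where $G=g-2w$ and
$$g=\frac2r-\frac{\Lambda^2}{r^2}-\frac1{\nu^2},\qquad w=W-q-E-\frac1{2\nu^2}.$$
Integrating $(f^2)'''=-4G(f^2)'-2G'f^2$ against a function $a(r)$ gives the hypervirial identity
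$$\langle2ga'+g'a\rangle=\langle-\tfrac12a'''+4wa'+2w'a\rangle.\tag{13}$$
Since $M_3<\infty$, a cutoff and dominated convergence justify (13) whenever $|a^{(j)}|\le C(1+r)r^{-j}$ for $j\le3$.

Define
$$b=\frac\Lambda r+\frac1\nu,\qquad y=1+\frac g{b^2}=\frac{2(1+\Lambda/\nu)}{rb^2},\qquad\Theta(y)=\int_0^1\frac{d\tau}{1-\tau^2+\tau^2y},\qquad a_K=\frac{\Theta(y)}{\Lambda b}.$$
We claim that
$$2ga_K'+g'a_K=\frac1{r^2}-\frac1{\Lambda\nu r},\qquad|a_K^{(j)}|\le C\ell^{-1}r^{1/2-j}\quad(j\le3).\tag{14}$$

On the interval where $g>0$ we have $\Lambda a_K\sqrt g=\arctan(\sqrt g/b)$. (This is half the difference between the true and eccentric anomalies of the Kepler orbit.) On that interval,
$$2\sqrt g\,(a_K\sqrt g)'=\frac{bg'-2gb'}{\Lambda(g+b^2)}=\frac{2r^{-2}(1+\Lambda/\nu)(\Lambda/r-1/\nu)}{2\Lambda r^{-1}(1+\Lambda/\nu)}.$$
This is the identity in (14), and it extends to all $r>0$ by analyticity.

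For the bounds, note that $|(y\partial_y)^j\Theta|\le C\Theta\le Cy^{-1/2}\le Cb\sqrt r$. Moreover $(r\partial_r)^j\log b$ and $(r\partial_r)^j\log y$ are uniformly bounded for $1\le j\le3$. This proves (14).

**Lemma 5.** Let $\ell<n\le n_0$ and let $q$ be admissible. The eigenfunction of $S-q$ with label $n$ satisfies
$$M_1=\frac1{n^2}+O(\eta),\quad M_2=\frac1{\Lambda n^3}+O(\Delta),\quad M_3=\frac1{\Lambda^3n^3}+O(\ell^{-2}\Delta),\quad M_4=O(\ell^{-2}\Delta).$$

*Proof.* Take $\nu=n$. By (11), $|w|+r|w'|\le C(\eta+r^{-2})$. The choices $a=r$, $a=1$ and $a=a_K$ in (13) give
$$M_1=n^{-2}+O(\eta+M_2),\qquad\Lambda^2M_3=M_2+O(\eta M_1+M_3),$$
$$M_2=\frac{M_1}{\Lambda n}+O\big(\ell^{-1}(M_{5/2}+\eta M_{1/2})\big).$$
From $\frac12\|pu\|^2\le M_1+10M_2$ and (8) we have $M_2\le C\ell^{-2}M_1$. The first relation then gives $M_1\le Cn^{-2}$, so $M_{1/2}\le C/n$. The second gives
$$M_{5/2}\le\ell^{-1}M_2+\ell M_3\le C\ell^{-1}(M_2+\eta n^{-2}).$$
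The third now reads $M_2=M_1/(\Lambda n)+O(\ell^{-2}M_2+\Delta)$. Hence $M_2\le C/(n^3\ell)$, and the claims for $M_1,M_2,M_3$ follow in that order. Finally, $M_4\le C\ell^{-4}(n^{-4}+M_2)$ by (8) and Lemma 4. ∎

**Proposition 6.** For $\ell_0\le\ell<n\le n_0$, both $d_n(V)$ and $\tilde d_n$ equal $-F_n+O(\Delta)$, where
$$F_n=\frac{\kappa^2}{2n^3}\Big(\frac1\Lambda-\frac k{2\Lambda^3}-\frac3{4n}\Big).$$

*Proof.* Put
$$Q=\frac{\kappa^2}2\Big(e+\frac1r\Big)^2-\frac{\kappa^2k}{4r^2(r+\ell)},\qquad R=\frac1{\ell^2r^2}+\frac\eta r.$$
We have
$$|Q|+r|Q'|\le5(r^{-2}+n^{-4}),\qquad R+r|R'|\le C(\ell^{-2}+c_0^2)(r^{-2}+n^{-4}).$$
So for any given $C_1$, the functions $Q\pm C_1R$ are admissible once $\ell_0$ is large and $c_0$ is small. By Lemma 5, $\langle Q\rangle=F_n+O(\Delta)$ and $\langle R\rangle=O(\Delta)$ in every eigenfunction covered by that lemma. The Hellmann–Feynman formula along $S-\tau(Q\pm C_1R)$, $0\le\tau\le1$, gives
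$$\lambda_n(S-Q\mp C_1R)=\lambda_n(S)-F_n+O(\Delta).\tag{15}$$

Let $H$ be as in Lemma 4, with $E=\lambda_n(H)$ satisfying $|E-e|\le C\eta$. Let $\mathcal M$ be the span of its eigenfunctions with labels at most $n$. We claim that for $u\in\mathcal M$,
$$|\langle B-S+Q\rangle|\le\langle E-H\rangle+C_1\langle R\rangle+C\Delta\|u\|^2.\tag{16}$$

On $\mathcal M$, the operator $A=E-H$ satisfies $0\le A\le C\ell^{-2}$. So $\|Au\|^2\le C\ell^{-2}\langle A\rangle$. Since $(H+V)u=(E+V)u-Au$, it follows that
$$\Big|\|(H+V)u\|^2-\|(E+V)u\|^2\Big|+C\ell^{-2}Y\le\langle A\rangle+C\ell^{-2}\langle r^{-2}+n^{-4}\rangle.$$
We also have
$$|(E+V)^2-(e+1/r)^2|\le C\eta(r^{-1}+n^{-2}),$$
$$|k|\,\big\langle r^{-3}-r^{-2}(r+\ell)^{-1}\big\rangle\le C\ell^2\|u/r^2\|^2\le C\mathcal R(u),$$
$$h^2\ell^{-1}\|pu\|^2\le h^4\|u\|^2+\mathcal R(u).$$
Insert these bounds and Lemma 4 into (9). Since $\ell^{-2}n^{-4}+\eta n^{-2}+h^4\le C\Delta$, we obtain (16).

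We use (16) three times.

1. Taking $H=S$ and $u=u_n$ proves the claim for $\tilde d_n$.
2. Taking $H=S-Q+C_1R$ gives $\lambda_n(B)\le\lambda_n(S-Q+C_1R)+C\Delta$. Together with (12), this shows $|\lambda_n(B)-e|\le C\eta$.
3. We may therefore take $H=B$, possibly with a larger $C_1$. This gives $\lambda_n(S-Q-C_1R)\le\lambda_n(B)+C\Delta$.

Now (15) completes the proof. ∎

Two further estimates handle small and large $n$.

**Lemma 7.** For $\ell_0\le\ell<n\le n_0$, we have $|d_n(V)-d_n(1/r)|\le Ch^{12/5}n^{3/5}$.

*Proof.* Let $V_\tau=1/r-\tau W$ for $0\le\tau\le1$. Let $u$ be a normalized eigenfunction of $B[V_\tau]$ with label $n$ and eigenvalue $E$. Then $\psi=\Phi u$ satisfies $\psi=m(p)V_\tau\psi$ with $m=\Phi\Phi^*(T-E)^{-1}$.

By (7) and $|\nabla T|\le\sqrt{2T}$, we have $|m|\le Cn^2$ and $|\nabla m|\le Cn^3$. Since $\|rV_\tau\psi\|\le1$ and $\|V_\tau\psi\|\le C$, this gives $\|r\psi\|\le Cn^3$. By (4) and the Hellmann–Feynman formula, for almost every $\tau$,
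$$\partial_\tau\lambda_n(B[V_\tau])=\langle\psi,W\psi\rangle=W(0)+O(h^{12/5}n^{3/5}).$$
The same argument applies to $S[V_\tau]$. Subtract and integrate in $\tau$. ∎

**Lemma 8.** For $\ell_0\le\ell<n_0$, we have $\sum_{n>n_0}\big(|d_n(V)|+|\tilde d_n|\big)\le Ch^2/\ell$.

*Proof.* Let $q=\tau C_*r^{-2}$ with $0\le\tau\le1$. Consider the eigenfunctions of $S-q$ with negative eigenvalues and labels $n>n_0$. It suffices to prove that, summing over these eigenfunctions,
$$\sum M_2\le Ch^2/\ell\tag{17}$$
uniformly in $\tau$. Indeed, (10) and Lemma 4 then bound $\sum|\tilde d_n|$. Inequality (12) and the Hellmann–Feynman formula bound the negative parts of $d_n(V)$, and Lemma 1 bounds the positive parts.

Take $\nu=n_0$ in (13). Then $|w|\le C(h^2+r^{-2})$ and $r|w'|\le C(\min(h^2,1/r)+r^{-2})$. The choice $a=1$ gives $M_3\le C\ell^{-2}M_2$, and hence $M_{5/2}\le C\ell^{-1}M_2$.

Next take $a=a_K\chi(h^2r)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. For $h^{-2}\le r\le2h^{-2}$ we have $|g|\le Ch^2$. For $r\ge h^{-2}$ we have $r^{-2}\le Ch/(\ell r)$. So (13) and (14) give $M_2\le C\ell^{-1}(hM_1+M_{5/2})$, that is,
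$$M_2\le Ch\ell^{-1}M_1.$$

Finally, $a=r$ gives $M_1=-2E+\langle2W+rW'\rangle\le Cn^{-2}+2\langle W\rangle$. Also $\int|f'|^2\le2M_1$, because $E<0$. For any finite set of these eigenfunctions put $K=\sum M_1$ and $\varrho=\sum f^2$. The one-dimensional Lieb–Thirring inequality gives $\int\varrho^3\,dr\le CK$. Hence
$$K\le Ch+2\|W\|_{L^{3/2}(\mathbb R_+)}\|\varrho\|_3\le Ch+Ch^{2/3}K^{1/3}.$$
Thus $K\le Ch$, which proves (17). ∎

## 5. Summing over the channels with $\ell\le\varepsilon/h$

Put $\ell_1=h^{-7/20}$.

**Proposition 9.** Fix a small $\varepsilon>0$. In each channel let $\vartheta_n\in[0,1]$, with $\vartheta_n=1$ for $n\le n_0$. Then
$$\sum_{\text{channels}:\ \ell\le\varepsilon/h}\ \sum_n\vartheta_nd_n(V)=-s(\kappa)+\frac{\kappa^2h}{2\varepsilon}+O(h\varepsilon|\log\varepsilon|)+o(h).$$
This remains true if $d_n(V)$ is replaced by $\tilde d_n$ in the channels with $\ell\ge\ell_1$.

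*Proof.* For $W=0$ we may let $h\to0$ in Proposition 6. This gives $d_n(1/r)=-F_n+O(n^{-3}\ell^{-3})$ for all $n>\ell\ge\ell_0$. The channels with a given $\ell$ therefore contribute
$$(4\ell+2)\,\frac{\kappa^2}2\Big(\frac1{2\ell^3}-\frac1{4\ell^3}\Big)+O(\ell^{-3})=\frac{\kappa^2}{2\ell^2}+O(\ell^{-3})$$
to $s(\kappa)$. With Lemma 2(a), the series (5) converges absolutely and $s$ is bounded. The sum of $d_n(1/r)$ over $\ell\le\varepsilon/h$ equals $-s(\kappa)+\kappa^2h/(2\varepsilon)+o(h)$. It remains to sum $|\vartheta_nd_n(V)-d_n(1/r)|$.

*The range $\ell\ge\ell_0$, $n>n_0$.* By Lemma 8, the total is $O(\varepsilon h)$.

*The range $\ell_0\le\ell<n\le n_0$.* By Proposition 6 and Lemma 7, each term is at most
$$C\min\big(h^{12/5}n^{3/5},\ n^{-3}\ell^{-3}\big)+\frac{Ch^2}{n\ell}\le Ch^{16/15}n^{-7/5}\ell^{-5/3}+\frac{Ch^2}{n\ell}.$$
Here we took the geometric mean with weights $4/9$ and $5/9$. Including multiplicities, the first part sums to at most $Ch^{16/15}\sum_\ell\ell^{-16/15}=o(h)$. The second sums to at most $Ch^2\sum_{\ell\le\varepsilon/h}\log(n_0/\ell)=O(h\varepsilon|\log\varepsilon|)$.

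*The range $\ell<\ell_0$.* Fix $0<\beta<c_0$. The labels $n\le\beta/h$ contribute $O(\beta h)$, since $W\le C_0h^2$. The labels $n>1/(\beta h)$ contribute $O(\beta h)$ by Lemma 2(a). For the remaining labels and small $h$, Lemmas 1 and 2(b) give
$$|d_n(V)|\le\lambda_n(S)-\lambda_{n-m}(S)+C_\beta\theta h^2,$$
and likewise for $W=0$. The sum telescopes and is at most $C_\beta(mh^2+\theta h)$. Letting $h\to0$, then $\theta\to0$, then $\beta\to0$ shows that these channels contribute $o(h)$.

For the last assertion use Lemma 8 and $|\tilde d_n-d_n(V)|\le C\Delta$. The only new error is $O(\ell_1^{-3})=o(h)$. ∎

## 6. The mean field

Let $\mathcal K=\{0\le\gamma\le1,\ \operatorname{tr}\gamma\le N\}$, and put
$$\Sigma(H)=\inf_{\gamma\in\mathcal K}\operatorname{tr}H\gamma,\qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|},\qquad\mathcal E(\gamma)=\operatorname{tr}S[1/r]\gamma+h^3D(\rho_\gamma).$$
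The convex functional $\mathcal E(\gamma)+h^5\operatorname{tr}\gamma$ has a minimizer $\gamma_0\in\mathcal K$, by the direct method as in [22]. By averaging, we take $\gamma_0$ invariant under rotations of space and of spin. Let $\rho_0$ be its density. From now on
$$W=h^3\rho_0*|x|^{-1}.$$

Since $\mathcal E(\gamma_0)\le0$ and $\Sigma(p^2/4-2/r)\ge-C/h$, we have
$$\operatorname{tr}p^2\gamma_0+\int\rho_0/r+\int\rho_0^{5/3}\le C/h.\tag{18}$$
Moreover $W(0)-W(r)\le h^3\int_{|y|<r}\rho_0/|y|$. So Hölder's inequality gives (4) with an absolute constant $C_0$.

The matrix $\gamma_0$ minimizes $\operatorname{tr}(S+h^5)\gamma$ over $\mathcal K$. Hence $\operatorname{tr}S\gamma_0=\Sigma(S)+O(h^2)$, and
$$1(S<\mu_0)\le\gamma_0\le1(S\le\mu_0)\quad\text{for some }\mu_0\le-h^5.$$
By symmetry, $\gamma_0$ is diagonal in the basis $u_n$.

Let $\gamma_B$ be a minimizer for $\Sigma(B)$, chosen as a projection onto eigenfunctions that lie in channels and have negative eigenvalues. By Lemma 2(a), $S$ and $B$ have at most $Cc_0^3Z$ eigenvalues in $(-\infty,-1/(4n_0^2)]$. We take $c_0$ so small that this is less than $N$. By (7), both $\gamma_0$ and $\gamma_B$ then fully occupy all levels with $n\le n_0$.

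### Leading order semiclassics

Call $\gamma\in\mathcal K$ *almost minimizing* for $H$ if $\operatorname{tr}H\gamma\le\Sigma(H)+o(1/h)$.

Fix a normalized radial $\zeta\in C_c^\infty(\mathbb R^3)$ and define coherent states
$$\zeta_{y,\xi}(x)=e^{ih\xi\cdot x}h^{9/4}\zeta\big(h^{3/2}(x-y/h^2)\big),$$
$$\gamma_{cs}=\frac{\min(Z,N/z)}{(2\pi)^3}\iint_{\xi^2/2<\varphi(y)}|\zeta_{y,\xi}\rangle\langle\zeta_{y,\xi}|\otimes1_{\mathbb C^2}\,dy\,d\xi\ \in\mathcal K.$$
Put $\rho_h=h^3\rho^{TF}(h^2\,\cdot)$ and $\phi_h=h^2\phi(h^2\,\cdot)$. The two halves of the standard derivation of Thomas–Fermi theory [17, Section V] state that
$$\mathcal E(\gamma_{cs})\le\frac{e^{TF}+o(1)}h,\qquad\Sigma(S[\phi_h])-h^3D(\rho_h)\ge\frac{e^{TF}-o(1)}h.$$
We combine these with the identity
$$\mathcal E(\gamma)=\operatorname{tr}S[1/r-h^3\rho*r^{-1}]\gamma-h^3D(\rho)+h^3D(\rho_\gamma-\rho).$$

Taking $\rho=\rho_h$ gives $\mathcal E(\gamma_{cs})\le\mathcal E(\gamma_0)+o(1/h)$ and $D(\rho_0-\rho_h)=o(h^{-4})$. By Schwarz's inequality against the uniform measure on a sphere,
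$$|V-\phi_h|\le o(h)\,r^{-1/2}.\tag{19}$$
Taking $\rho=\rho_0$ then shows that $\gamma_{cs}$ is almost minimizing for $S$.

**Lemma 10.** Let $H\in\{S,B\}$. If $\gamma$ and $\gamma'$ are almost minimizing for $H$, then $\|\gamma-\gamma'\|_1=o(Z)$ and $\operatorname{tr}(\gamma-\gamma^2)=o(Z)$.

*Proof.* We first show that for $\beta>\mu^{TF}$,
$$h^3\operatorname{tr}1(H<-\beta h^2)\to\mathcal N(\beta):=\frac1{3\pi^2}\int\big(2(\phi-\beta)\big)_+^{3/2}.\tag{20}$$
By (19), $h^{-2}V(\cdot/h^2)\to\phi$ locally uniformly away from $0$. These functions are bounded by $1/r$, so $(h^{-2}V(\cdot/h^2)-\beta)_+$ converges in $L^{3/2}$. For $H=S$, the lower bound in (20) follows by Dirichlet bracketing. The upper bound follows from Weyl's law and the Cwikel–Lieb–Rozenblum inequality.

For $H=B$, Lemma 1, (12) and $r^{-2}\le C\ell^{-2}p^2$ give $d_n(V)=O(h^3)$ when $\ell\ge h^{-3/4}$. By Lemma 2(a), the other channels contain only $O(h^{-5/2})$ eigenvalues below $-\beta h^2$. This proves (20).

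The function $\mathcal N$ is continuous and strictly decreasing on $[\mu^{TF},\infty)$, with $\mathcal N(\mu^{TF})=z$. Take $\mu^{TF}<\beta<\beta'$ and $P=1(H<-\beta'h^2)$. Let $\mu\le0$ be the $(N+1)$-st min–max value of $H$ on the whole space. By (20), $\mu\ge-\beta h^2$ for small $h$. Thus
$$\operatorname{tr}H\gamma-\Sigma(H)\ge\operatorname{tr}(\mu-H)_+(1-\gamma)\ge(\beta'-\beta)h^2\operatorname{tr}P(1-\gamma).$$
So $\operatorname{tr}P(1-\gamma)=o(Z)$, and $\operatorname{tr}P^\perp\gamma\le(z-\mathcal N(\beta')+o(1))Z$. Using $\|P\gamma P^\perp\|_1^2\le N\operatorname{tr}P^\perp\gamma$, we get
$$\limsup\|\gamma-P\|_1/Z\le C(z-\mathcal N(\beta'))^{1/2}.$$
Both claims follow on letting $\beta'\downarrow\mu^{TF}$. ∎

In particular $\|\gamma_0-\gamma_{cs}\|_1=o(Z)$.

Let $\Pi$ be the projection onto the channels with $\ell>\varepsilon/h$, and put
$$J_\varepsilon(v)=\frac1{4(2\pi)^3}\iint_{\xi^2/2<v(y),\ |y\times\xi|>\varepsilon}|\xi|^4\,dy\,d\xi.$$
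Integrating over angles and substituting $\tau=|y||\xi|$ gives
$$J_\varepsilon(1/r)=\frac2\pi\int_\varepsilon^\infty\sqrt{1-\varepsilon^2/\tau^2}\,\frac{d\tau}{\tau^2}=\frac1{2\varepsilon}.$$
By monotone convergence,
$$\frac1{2\varepsilon}-J_\varepsilon(\varphi)\to c_{\rm rel}(z)\qquad(\varepsilon\to0).\tag{21}$$

**Lemma 11.** Let $\gamma\in\{\gamma_0,\gamma_B\}$. Then $|\operatorname{tr}(B-S)\Pi\gamma|\le C_\varepsilon h$. If $\|\gamma-\gamma_{cs}\|_1=o(Z)$, then
$$\operatorname{tr}(B-S)\Pi\gamma=-\kappa^2J_\varepsilon(\varphi)h+o(h).$$

*Proof.* By (8), (9) and Lemma 4, each normalized eigenfunction occurring in $\Pi\gamma$ satisfies
$$\|p^2u\|^2\le C_\varepsilon h^4,\qquad\|\omega p^2u\|^2\le C_\varepsilon h^6,\qquad\langle B-S\rangle=-\tfrac{\kappa^2}8\|p^2u\|^2+O_\varepsilon(h^5).$$
This gives the first claim. For fixed $\tau>1$ it also gives
$$\operatorname{tr}p^41(|p|>\tau h)\Pi\gamma\le C_\varepsilon h/\tau^2.$$

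In the trace against $p^41(|p|\le\tau h)\Pi$ we may replace $\gamma$ by $\gamma_{cs}$, with error $o(h)$. In the state $\zeta_{y,\xi}$, the commuting operators $p^2/h^2$ and $h^2\mathbf L^2$ converge in mean square to $\xi^2$ and $|y\times\xi|^2$. Apply dominated convergence in $(y,\xi)$, and then let $\tau\to\infty$. ∎

### The one-body comparison

Define $\gamma_1\in\mathcal K$ from $\gamma_0$ as follows. In the channels with $\ell<\ell_1$, replace each $u_n$ by the eigenfunction of $B$ with the same label, keeping its occupation number. Omit it if $\lambda_n(B)=0$. Choose the radial parts independently of $J_3$. The density $\rho_1$ of $\Phi\gamma_1\Phi^*$ is then radial.

**Proposition 12.** Both $\Sigma(B)$ and $\operatorname{tr}B\gamma_1$ equal
$$\Sigma(S)-s(\kappa)+\kappa^2c_{\rm rel}(z)h+o(h).$$
Moreover $\|\gamma_1-\gamma_0\|_1=o(Z)$ and $h^3D(\rho_1-\rho_0)=o(h)$.

*Proof.* *Counting levels.* The operator $S$ has at most $N$ eigenvalues below $\mu_0$, and $V$ is decreasing. Comparison with the Dirichlet Laplacian on the ball of radius $r$ gives $\mu_0\le Ch^{-2}r^{-2}-V(r)$. So $(V+\mu_0)_+\le\min(1/r,Ch^{-2}r^{-2})$, and this function vanishes for $r\ge h^{-5}$.

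Calogero's bound [3] says that for nonincreasing $v\ge0$, the Dirichlet operator $-d^2/dr^2-v$ on $\mathbb R_+$ has at most $\frac2\pi\int v^{1/2}$ negative eigenvalues. Hence $\gamma_0$ has rank at most $n_*=Ch^{-1}|\log h|$ in each channel. It follows that
$$\|\gamma_1-\gamma_0\|_1\le C\ell_1^2n_*=o(Z).$$

*Energies.* Apply Proposition 9, with $\tilde d_n$ for $\ell\ge\ell_1$, and Lemma 11 for $\gamma_0$. Then let $\varepsilon\to0$ using (21). This proves the formula for $\operatorname{tr}B\gamma_1$, and hence the upper bound on $\Sigma(B)$.

For the lower bound, start from $\gamma_B$. In the channels with $\ell\le\varepsilon/h$, replace its eigenfunctions by the $u_n$ with the same labels, omitting those with $\lambda_n(S)=0$. The result is a trial state for $\Sigma(S)$. If $\vartheta_n$ are the occupation numbers of $\gamma_B$, this gives
$$\Sigma(B)-\Sigma(S)\ge\sum_{\text{channels}:\ \ell\le\varepsilon/h}\ \sum_n\vartheta_nd_n(V)+\operatorname{tr}(B-S)\Pi\gamma_B.\tag{22}$$
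For fixed $\varepsilon$, the right side is bounded by Proposition 9 and Lemma 11. Therefore $\gamma_1$ is almost minimizing for $B$. Lemma 10 gives $\|\gamma_B-\gamma_1\|_1=o(Z)$, and so $\|\gamma_B-\gamma_{cs}\|_1=o(Z)$. The second part of Lemma 11 now applies in (22). With Proposition 9 and (21), it gives the lower bound.

*Densities.* For radial signed $\rho$, Newton's theorem gives $D(\rho)\le\frac12(\int|\rho|r^{-1/2})^2$. So it suffices to show
$$\int|\rho_1-\rho_0|\,r^{-1/2}=o(1/h).$$

For $\ell\ge\ell_1$ and $u=u_n$, (3), (8) and Lemma 4 give
$$\int\big||\Phi u|^2-|u|^2\big|r^{-1/2}\le\|\alpha u\|\big(\|r^{-1/2}u\|+\|r^{-1/2}\Phi_0u\|\big)+\|\Phi_1u\|\|r^{-1/2}\Phi_1u\|\le C\ell^{-3}.$$
These channels contribute at most $Cn_*/\ell_1=o(1/h)$.

For $\ell<\ell_1$ we bound the two densities separately. Let $\gamma$ be the part of $\gamma_0$ or $\gamma_1$ in one channel. Its energy is nonpositive, so $\operatorname{tr}t\gamma\le C$ by Lemma 2(a). Split the momenta at $|p|=1$, at the cost of a factor $2$ in the density.

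The high momenta contribute $O(1)$, because $r^{-1/2}\le C|p|^{1/2}$. The reduced radial density $\varrho$ of the low momenta satisfies $\int\varrho\,dr\le n_*$. It also satisfies $\int\varrho^3dr\le C$, by the one-dimensional Lieb–Thirring inequality for each spinor component. Splitting the integral at $r=n_*^{3/2}$ gives $\int\varrho\,r^{-1/2}dr\le Cn_*^{1/4}$. These channels therefore contribute at most
$$C\ell_1^2n_*^{1/4}\le Ch^{-19/20}|\log h|^{1/4}=o(1/h).\qquad\square$$

## 7. The many-body energy

We treat both models together. In the Brown–Ravenhall case let $H=B$ and $\gamma_*=\gamma_1$. In the Schrödinger case let $H=S$ and $\gamma_*=\gamma_0$, and replace $\Phi$ by $\iota u=(u,0)$. Let $E$ be the corresponding ground state energy divided by $Z^2$. Put
$$\Gamma_0=\iota\gamma_0\iota^*,\qquad X(\Gamma)=\frac12\iint\frac{|\Gamma(x,y)|^2}{|x-y|}\,dx\,dy.$$

**Proposition 13.** In both models,
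$$E=\Sigma(H)-h^3D(\rho_0)-h^3X(\Gamma_0)+o(h).$$

*Proof.* Let $\gamma$ be almost minimizing for $H$, and let $\Gamma=\Phi\gamma\Phi^*$. By (3) and (18), $\|(\Phi-\iota)\gamma_0\|_2^2\le C/h$. Lemma 10 and Proposition 12 then give $\|\Gamma-\Gamma_0\|_2^2=o(Z)$.

For fixed $\tau\ge1$, let $X_\tau$ be defined as $X$, but with the kernel $\min(|x-y|^{-1},\tau h)$. We obtain
$$X_\tau(\Gamma)=X_\tau(\Gamma_0)+o(h^{-2}),\qquad\operatorname{tr}(\Gamma-\Gamma^2)=o(Z).\tag{23}$$

**Upper bound.** Lieb's variational principle [18] bounds $E$ by the Hartree–Fock energy of any density matrix of trace $N$ on the one-particle space. It applies to the finite rank matrix $\Gamma_*=\Phi\gamma_*\Phi^*$, for two reasons.

- Missing trace can be placed in unoccupied channels and dilated to infinity, at no cost in energy.
- The orbitals can be approximated in form norm by $H^1$ functions. By Lemma 2(a) this norm controls the $H^{1/4}$ norm, hence the $L^{12/5}$ norm, so the two-body terms converge.

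With $\rho_*$ the density of $\Gamma_*$, we obtain
$$E\le\operatorname{tr}H\gamma_*-h^3D(\rho_0)+h^3D(\rho_*-\rho_0)-h^3X_\tau(\Gamma_*).$$
Hardy's inequality and (18) give
$$X(\Gamma_0)-X_\tau(\Gamma_0)\le C(\tau h)^{-1}\operatorname{tr}p^2\gamma_0\le C/(\tau h^2).$$
The upper bound follows from Proposition 12 and (23), on letting $\tau\to\infty$.

**Lower bound.** Let $\Psi$ be a normalized state with energy at most $E+h^2<0$. Let $\Gamma=\Phi\gamma\Phi^*$ be its one-particle density matrix and $\rho$ its density.

Dropping the repulsion and using Lemma 2(a) gives $\operatorname{tr}t\gamma\le C/h$. Split the momenta at $|p|=1$ and apply the Lieb–Thirring inequality to the low part. This gives
$$\rho\le\rho'+\rho'',\qquad\int\rho'^{5/3}\le C/h,\qquad\int\rho''\le C/h.\tag{24}$$

We use the Fefferman–de la Llave formula [9]
$$\frac1{|x-y|}=\int\chi(x)\chi(y)\,d\Omega,\qquad d\Omega=\frac{dR\,dx_0}{\pi R^5},$$
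where $\chi$ is the indicator function of the ball with center $x_0$ and radius $R$. Let $\mathsf n=\sum_i\chi(x_i)$. Let $\bar n,\bar n',\bar n'',m$ be the integrals of $\rho,\rho',\rho'',\rho_0$ over the ball. The energy of $\Psi$ equals
$$\operatorname{tr}H\gamma-h^3D(\rho_0)+h^3\int I\,d\Omega,\qquad I=\tfrac12\big\langle\Psi,\big((\mathsf n-m)^2-\mathsf n\big)\Psi\big\rangle.\tag{25}$$
Since $(\mathsf n-m)^2\ge0$ and $\mathsf n(\mathsf n-1)\ge0$, we have $I\ge-\bar n\min(1,m)$.

*Large balls.* The balls with $R>\tau/h$ contribute at least $-C/(\tau h^2)$ to $\int I\,d\Omega$.

*Small balls.* By (18), $m\le Ch^{-3/5}R^{6/5}$. For the balls with $R\le1/(\tau h)$, Hölder's inequality and (24) give
$$\int\bar n'm^{2/3}d\Omega\le\frac C{\tau h}\|\rho'\|_{5/3}\|\rho_0\|_{5/3}^{2/3}\le\frac C{\tau h^2},$$
$$\int\bar n''\min(1,m)\,d\Omega\le\frac Ch\int_0^\infty\min(1,h^{-3/5}R^{6/5})\frac{dR}{R^2}\le Ch^{-3/2}.$$

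With $\tau=1$ these bounds cover all balls and give $\int I\,d\Omega\ge-Ch^{-2}$. By (25) and the upper bound, $\gamma$ is almost minimizing for $H$. So (23) holds for $\Gamma$.

*Intermediate balls.* For $1/(\tau h)<R\le\tau/h$ we use the correlation inequality of Bach [1] and Graf–Solovej [13]; see also [2]. For any fermionic state and any orthogonal projection $\chi$, it states that
$$\langle\Psi,\mathsf n(\mathsf n-1)\Psi\rangle\ge\bar n^2-\operatorname{tr}(\chi\Gamma\chi\Gamma)-C\bar n\min(1,\delta^{1/2}),\qquad\delta=\operatorname{tr}\chi(\Gamma-\Gamma^2).$$
Hence
$$I\ge-\tfrac12\operatorname{tr}(\chi\Gamma\chi\Gamma)-C\bar n''-C\bar n'\delta^{2/5}.$$
On this range of $R$, the integral of $\chi(x)\chi(y)$ is at most $\min(|x-y|^{-1},C\tau h)$. So the first term integrates to at least
$$-X_{C\tau}(\Gamma)\ge-X(\Gamma_0)-o(h^{-2}).$$
For the other two terms, (23) and (24) give
$$\int(\bar n''+\bar n'\delta^{2/5})\,dx_0\le CR^3\Big(h^{-1}+h^{-3/5}\big(R^3\,o(Z)\big)^{2/5}\Big)=R^3\,o(h^{-3}).$$
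So they integrate to $o(h^{-2})$.

Altogether,
$$\int I\,d\Omega\ge-X(\Gamma_0)-\frac C{\tau h^2}-o(h^{-2}).$$
Insert this in (25), use $\operatorname{tr}H\gamma\ge\Sigma(H)$, and let $\tau\to\infty$. ∎

**Proof of the Theorem.** By Propositions 13 and 12,
$$Z^{-2}\big(E^B(N,Z,c)-E^S(N,Z)\big)=\Sigma(B)-\Sigma(S)+o(h)=-s(\kappa)+\kappa^2c_{\rm rel}(z)h+o(h).$$
Since $h=Z^{-1/3}$, this is the assertion. ∎
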